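\documentclass{llncs}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}

\newcommand{\Act}{\textsc{Act}}
\newcommand{\rec}{\texttt{rec}\,}
\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\mend}{\texttt{end}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\enc}{\mathrm{enc}}

\begin{document}

\title{Tight Bounds for Determinizing Monitors for HML with Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the worst-case cost of determinizing monitors for HML with
recursion. Over every fixed set of at least two actions, a non-conflicting
monitor of size $n$ has an equivalent deterministic monitor of size
$2^{O(2^{n/5})}$, and size $2^{\Omega(2^{n/5})}$ is sometimes necessary. This
improves both the lower bound $2^{2^{\Omega(\sqrt{n\log n})}}$ and the upper
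bound $2^{O(2^n)}$ of Aceto et al. If the result may be a deterministic finite
automaton, then the worst-case number of states is
$2^{n/5}e^{(4/5+o(1))\sqrt{(n/5)\ln n}}$.
\end{abstract}

\section{Introduction}

A \emph{monitor} runs alongside a system, reads the actions that the system
performs, and may at some point issue an irrevocable verdict. In the framework
of Francalanza, Aceto, and Ing\'olfsd\'ottir \cite{rv}, monitors are terms of a
regular fragment of CCS, synthesized from formulae of Hennessy--Milner logic
(HML) with recursion. The synthesis can produce nondeterministic monitors, and
running one of these means updating a set of states after each action. One would
therefore like to determinize the monitor first, and to know how large the
result can be.

In \cite{det,ciaa}, Aceto, Achilleos, Francalanza, Ing\'olfsd\'ottir, and
Kjartansson showed that the cost is doubly exponential. Let $D(n)$ be the size
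of deterministic monitor needed, in the worst case, for a monitor of size at
most $n$. They proved that
\[
2^{2^{\Omega(\sqrt{n\log n})}}\ \le\ D(n)\ \le\ 2^{O(2^n)}.
\]
For the number $N(n)$ of states needed by a deterministic finite automaton
(DFA), their bounds are $2^{\Omega(\sqrt{n\log n})}$ and $O(2^n)$. To our
knowledge, no better bounds have been stated for monitors; see also \cite{cost}.
However, a later theorem of Martynova and Okhotin \cite{mo} on regular
expressions implies $N(n)\le 2^{n/2+o(n)}$, and hence
$D(n)\le 2^{2^{n/2+o(n)}}$.

In this paper we close both gaps. For the size measure of \cite{det} and every
fixed set of at least two actions, we prove that
\[
D(n)=2^{\Theta(2^{n/5})}
\qquad\text{and}\qquad
N(n)=2^{n/5}\,e^{(4/5+o(1))\sqrt{(n/5)\ln n}}.
\]
The number five is the size of a memory cell. The context
$\rec x.(b.x+a.[\ \cdot\ ])$ has five symbols and holds one bit, which it keeps
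on action $b$ and passes on with action $a$. A chain of such cells gives the
lower bound for $D(n)$. Most of the work lies in showing that nothing is
cheaper: a monitor of size $n$ can carry more than $n/5$ bits only along
stretches of the trace that are essentially periodic.

\paragraph{Related Work:}
The unfolding of an automaton into a monitor, and the counting of simple traces
for lower bounds, are from \cite{det}. Our treatment of $N(n)$ follows the plan
of \cite{mo}, where the upper bound is the smaller of two estimates, one of
which involves Landau's function, and the lower bound uses cycles of coprime
lengths. Our variant of these cycles also settles the second-order term that
\cite{mo} leaves open for regular expressions. The ordering argument in
Lemma~\ref{lem:sums} adapts the stackings of Louder and Wilton \cite{lw} from
combinatorial group theory.

\paragraph{Overview:}
Section~\ref{sec:background} recalls monitors and the results that we use.
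Section~\ref{sec:width} defines the width of a trace and proves the inequality
behind the upper bounds. Section~\ref{sec:bounds} establishes the upper bounds
and then the lower bounds. Section~\ref{sec:conclusions} collects the results.

\section{Background}\label{sec:background}

We use the model and the size measure of \cite{det}. As there, the set $\Act$ of
actions is fixed. We assume $k=|\Act|\ge2$, and constants hidden in asymptotic
notation may depend on $k$.

\subsection{Basic Definitions}

\begin{definition}
Monitors and verdicts are given by
\[
p,q ::= v \mid \alpha.p \mid p+q \mid \rec x.p \mid x,
\qquad v ::= \yes \mid \no \mid \mend,
\]
where $\alpha\in\Act$. The size $|p|$ is the number of nodes in the syntax tree
of $p$. A monitor is deterministic if each of its sums has the form
$\sum_{\alpha\in I}\alpha.p_\alpha$ with $I\subseteq\Act$.
\end{definition}

Monitors are closed, and we rename variables so that each $x$ is bound by a
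single submonitor $p_x$. The transitions are
\[
\alpha.p\xrightarrow{\alpha}p,\qquad
\rec x.p\xrightarrow{\tau}p,\qquad
x\xrightarrow{\tau}p_x,\qquad
v\xrightarrow{\alpha}v,
\]
and a sum has the transitions of its summands. This is System~N of
\cite[Section~4.1]{det}, where it is shown to reach the same verdicts on the
same traces as the usual semantics by substitution.

We write $p\xRightarrow{t}q$ for a sequence of transitions whose visible actions
spell the trace $t\in\Act^*$. For $v\in\{\yes,\no\}$, let
$L_v(p)=\{t\mid p\xRightarrow{t}v\}$. This language is closed under extending
traces. Two monitors are \emph{equivalent} if they have the same $L_\yes$ and
the same $L_\no$. A monitor is \emph{conflicting} if these two languages
intersect, in which case it has no deterministic equivalent. The \emph{residual}
of $t$ in a language $L$ is $\{u\mid tu\in L\}$.

\begin{definition}
$D(n)$ is the least number such that every non-conflicting monitor of size at
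most $n$ has an equivalent deterministic monitor of size at most $D(n)$.
$N(n)$ is the least number such that, for every monitor $p$ of size at most $n$,
some DFA with at most $N(n)$ states recognizes $L_\yes(p)$.
\end{definition}

\subsection{Previous Results}

Landau's function $g(M)$ is the greatest least common multiple of positive
integers whose sum is at most $M$. Besides the prime number theorem, we use the
following classical facts.

\begin{description}
\item[Menger \cite{menger}.] In a finite digraph, the maximum number of
vertex-disjoint paths from one set of vertices to another equals the minimum
size of a vertex set that meets all such paths.
\item[Landau \cite{landau}.] $\ln g(M)=(1+o(1))\sqrt{M\ln M}$.
\item[Schwarz \cite{schwarz}.] The powers of a relation on $M$ points are
periodic from exponent $(M-1)^2+1$ on. The period is the least common multiple
of the periods of the strongly connected components, so it is at most $g(M)$.
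\item[De Bruijn \cite{debruijn}.] There are $2^{2^{m-1}-m}$ cyclic binary
sequences of length $2^m$ in which each binary word of length $m$ occurs exactly
once.
\end{description}

\subsection{Monitors as Graphs}

We regard the syntax tree of $p$ as a graph. Its nodes are action nodes (an
\emph{$\alpha$-node} is a prefix with action $\alpha$), sums, binders,
variables, and verdicts. An $\alpha$-node has an edge labeled $\alpha$ to its
child. There are silent edges from a sum to its two children, from a binder to
its child, and from a variable to its binder. Two properties of this graph are
essential: \emph{only a sum has more than one outgoing edge}, and \emph{only a
binder can be entered other than from its parent}.

For a set $S$ of nodes, $S\cdot t$ is the set of nodes reachable from $S$ by a
path whose labels spell $t$. The \emph{configuration} of $t$ is
$S(t)=\{\text{root}\}\cdot t$. By the transition rules, $t\in L_v(p)$ if and
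only if either $S(t)$ contains a $v$-leaf that is not the child of a sum, or
$S(t')$ contains a $v$-leaf for some proper prefix $t'$ of $t$. Consequently:

\begin{lemma}\label{lem:config}
If $t,t'\notin L_v(p)$ and $S(t)=S(t')$, then $t$ and $t'$ have the same
residual in $L_v(p)$. In particular, if $p$ has $Z$ configurations, then a DFA
with at most $Z+1$ states recognizes $L_v(p)$.
\end{lemma}

We call a trace \emph{loop-free} if its prefixes have pairwise different
configurations. The next two lemmata restate arguments from \cite{det} in the
form that we need.

\begin{lemma}\label{lem:unfold}
A non-conflicting monitor $p$ with $\Pi$ loop-free traces has an equivalent
deterministic monitor of size at most $3k\Pi$.
\end{lemma}

\begin{proof}
Call a trace undecided if it lies in neither $L_\yes(p)$ nor $L_\no(p)$. If the
empty trace $\epsilon$ is not undecided, then $p$ is equivalent to a verdict.
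Otherwise, for each undecided loop-free $t$, starting with the longest, let
$q_t=\rec x_t.\sum_{\alpha\in\Act}\alpha.q_{t,\alpha}$, where
\[
q_{t,\alpha}=
\begin{cases}
v & \text{if } t\alpha\in L_v(p),\\
x_{t'} & \text{if $t\alpha$ is undecided and $S(t\alpha)=S(t')$ for a prefix $t'$ of $t$,}\\
q_{t\alpha} & \text{otherwise.}
\end{cases}
\]
The monitor $q_\epsilon$ is deterministic, and each $t$ contributes at most $3k$
nodes to it. By induction on $u$ and Lemma~\ref{lem:config}, the run of
$q_\epsilon$ on $u$ reaches $v$ if $u\in L_v(p)$, and it reaches some $q_t$ with
$S(t)=S(u)$ if $u$ is undecided.
\qed\end{proof}

\begin{lemma}\label{lem:simple}
Let $q$ be deterministic, let $L=L_\yes(q)$, and let $G$ be a set of traces
outside $L$. Suppose that, for each $t\in G$, the prefixes of $t$ have nonempty
and pairwise different residuals in $L$. Then $|q|\ge|G|$.
\end{lemma}

\begin{proof}
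Let $t\in G$. Its residual is nonempty and $t\notin L$, so $q$ can read $t$
without reaching a verdict. By determinism, every step of this run is forced.
Hence, if the run is at a binder after a prefix $t'$, then the residual of $t'$
is the set of traces that lead from this binder to $\yes$.

Suppose that the run moves from a variable to its binder, and let this first
happen after the prefix $t''$. Until then the run has descended from the root,
so it has already visited the binder, after some prefix $t'$. The residuals of
$t'$ and $t''$ are equal, so $t'=t''$. Then the run is trapped in a silent cycle
and the residual of $t'$ is empty, a contradiction.

Thus $t$ is spelled by the tree path from the root to some node, and different
traces give different nodes.
\qed\end{proof}

\section{The Width of a Trace}\label{sec:width}

This section bounds the amount of information that a monitor can retain while it
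reads a given trace. We fix a monitor $p$ of size at most $n$, with $A$ action
nodes, $r$ binders, and $s$ sums. Its syntax tree has $s+1$ leaves, so
\begin{equation}\label{eq:size}
A+r+2s<n.
\end{equation}

\subsection{Strands and Linkings}

Let $y=y_1\cdots y_\ell$ be a nonempty trace. The \emph{layered graph} of $y$
has a vertex $(\nu,i)$ for each node $\nu$ of $p$ and each $1\le i\le\ell+1$. A
silent edge from $\nu$ to $\nu'$ gives an edge $(\nu,i)\to(\nu',i)$ in every
layer. An edge from $\nu$ to $\nu'$ labeled $y_i$ gives an edge
$(\nu,i)\to(\nu',i+1)$.

\begin{definition}
A strand is a path from layer $1$ to layer $\ell+1$. The width $\wid(y)$ is the
maximum number of vertex-disjoint strands. A linking for $y$ is a family of
$\wid(y)$ vertex-disjoint strands.
\end{definition}

Given a linking, let $T_i$ be the set of nodes at which its strands leave layer
$i$, for $1\le i\le\ell$. Then $T_i$ consists of exactly $\wid(y)$ nodes, all of
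them $y_i$-nodes. Cutting the strands short shows that each nonempty factor of
$y$ has width at least $\wid(y)$.

\begin{lemma}\label{lem:cut}
The relation $R_y=\{(\nu,\nu')\mid\nu'\in\{\nu\}\cdot y\}$ is a composition
$RR'$ through a set of $\wid(y)$ points. In particular, $S\cdot y$ takes at most
$2^{\wid(y)}$ values as $S$ ranges over all sets of nodes.
\end{lemma}

\begin{proof}
By Menger's theorem, some set $C$ of $\wid(y)$ vertices meets all strands. Let
$R$ be reachability from layer $1$ to $C$, and let $R'$ be reachability from $C$
to layer $\ell+1$. The set $S\cdot y$ is determined by the image of $S$ under
$R$, which is a subset of $C$.
\qed\end{proof}

The next two lemmata show that a monitor with few binders, or with few sums,
needs additional action nodes to accommodate a linking. For actions $\beta$ and
$\gamma$, let $P_{\beta\gamma}$ be the set of $\gamma$-nodes whose closest
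proper ancestor other than a sum exists and is a $\beta$-node.

\begin{lemma}\label{lem:binders}
Fix a linking for $y$ and let $2\le i\le\ell$.
\begin{enumerate}
\item If $y_{i-1}y_i=\beta\gamma$, then $|P_{\beta\gamma}|\ge\wid(y)-r$.
\item If $y_{i-1}y_i\ne\beta\gamma$, then $T_i\cap P_{\beta\gamma}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, at most $r$ strands visit a binder in layer $i$. Any other
strand visits no variable in that layer either, because a variable is followed
by its binder. It therefore enters the layer at the child of a $\beta$-node and
passes only through sums until it reaches its node in $T_i$. That node belongs
to $P_{\beta\gamma}$.

For the second claim, let $\nu\in T_i\cap P_{\beta\gamma}$. Then $y_i=\gamma$.
The node $\nu$ and the sums directly above it can only be entered from their
parents. So the strand through $(\nu,i)$ entered layer $i$ from a $\beta$-node,
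and $y_{i-1}=\beta$.
\qed\end{proof}

Now choose a linear order on $\Act$. For $1\le i,j\le\ell+1$, write $i\prec j$
if $y_i\cdots y_\ell$ is lexicographically smaller than $y_j\cdots y_\ell$,
where a proper prefix of a word is smaller than the word. This is a linear order
with least element $\ell+1$, and
\begin{equation}\label{eq:shift}
i,j\le\ell,\quad i\prec j,\quad y_i=y_j
\qquad\text{imply}\qquad i+1\prec j+1.
\end{equation}
Given a linking, let $X_i=T_i\setminus\bigcup_{j\succ i}T_j$. The sets $X_i$ are
pairwise disjoint.

\begin{lemma}\label{lem:sums}
Let $h$ be the $\prec$-greatest position. Then $|X_i|\ge\wid(y)-s$ for all
$1\le i\le h$.
\end{lemma}

\begin{proof}
Call a vertex $(\nu,i)$ of the linking \emph{top} if the linking contains no
$(\nu,j)$ with $j\succ i$. Each node visited by the linking has exactly one top
vertex. An edge of a strand \emph{rises} if it goes from a vertex that is not
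top to one that is. We show that at most $s$ edges rise.

Let $(\nu,i)\to(\nu',i')$ rise, and let $(\nu,j)$ be the top vertex of $\nu$.
Then $j\succ i$, so $j\ne\ell+1$, and the strand through $(\nu,j)$ continues to
a vertex $(\nu'',j')$. Suppose that the two steps use the same edge of $p$. Then
$\nu''=\nu'$. Moreover $j'\succ i'$, trivially if the edge is silent and by
\eqref{eq:shift} if it is labeled. This is impossible, since $(\nu',i')$ is top.

Hence $\nu$ is a sum, and $\nu'$ is its child other than $\nu''$. As $\nu''$
depends only on $\nu$, the sum $\nu$ determines $\nu'$. It therefore determines
the top vertex $(\nu',i')$, and with it the rising edge. So each sum accounts
for at most one rising edge.

It follows that at least $\wid(y)-s$ strands have no rising edge. Every vertex
of the linking in layer $h$ is top, so such a strand is top at all of its
vertices in layers $1,\dots,h$. For each $i\le h$, its node in $T_i$ thus
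belongs to $X_i$.
\qed\end{proof}

\subsection{Forks}

Fix an integer $K\ge3$ and let $H=2K+4$. The value $K=3$ suffices for $D(n)$.
Larger values are needed only for the second-order term of $N(n)$.

\begin{definition}
A fork is a trace that begins with $u\alpha$, where $|u|=H$ and $\alpha\in\Act$,
and that contains an occurrence of $u\alpha'$, for some action
$\alpha'\ne\alpha$, followed by at least $k$ further actions.
\end{definition}

Let $m$ be the greatest width of a fork, and let $M$ be the greatest width of a
trace of length two. Then $m\le M\le n$.

\begin{proposition}\label{prp:five}
$5m+(1-2/K)(M-m)\le n$.
\end{proposition}

\begin{proof}
Let $y=y_1\cdots y_\ell$ be a fork of width $m$, and fix a linking for it. For
some $d\ge1$ with $H+1+d\le\ell-k$, we have
\[
y_i=y_{i+d}\ \text{ for }1\le i\le H,\qquad
y_{H+1}=\alpha\ne\alpha'=y_{H+1+d}.
\]

\emph{Claim 1:} there are actions $\gamma$ and $\beta\ne\beta'$ such that both
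$\beta\gamma$ and $\beta'\gamma$ occur in $y$.

Otherwise, some map $\phi:\Act\to\Act$ satisfies $y_{i-1}=\phi(y_i)$ for all
$2\le i\le\ell$. The decreasing sequence of sets $\phi^j(\Act)$ is constant from
$j=k$ on, so $\phi$ is injective on $\phi^k(\Act)$. Both $\alpha$ and $\alpha'$
lie in this set, since each occurs in $y$ with $k$ actions after it. But
$\phi(\alpha)=y_H=y_{H+d}=\phi(\alpha')$, a contradiction.

By Lemma~\ref{lem:binders}, each of $P_{\beta\gamma}$ and $P_{\beta'\gamma}$ has
at least $m-r$ nodes, so we may interchange $\beta$ and $\beta'$ when
convenient. Also, since $\alpha\ne\alpha'$, there is a position $j\ge2$ with
$y_j\ne\gamma$.

\emph{Claim 2:} $A+r\ge2m+M$.

Take a linking for a trace $\eta\eta'$ of length two and width $M$. Let $T'$ be
the set of $M$ nodes at which it leaves layer $2$. We may assume
$\beta\ne\eta$. If $\eta'=\gamma$, choose $j\ge2$ with $y_j\ne\gamma$. If
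$\eta'\ne\gamma$, choose $j$ with $y_{j-1}y_j=\beta'\gamma$. In both cases $T'$
and $T_j$ are disjoint, as their nodes carry different actions. By
Lemma~\ref{lem:binders}, both are disjoint from $P_{\beta\gamma}$. Hence
$A\ge M+m+(m-r)$.

\emph{Claim 3:} $A+r\ge3m+K(m-s)$.

Order $\Act$ so that $\alpha<\alpha'$. Then $i\prec i+d$ for $1\le i\le H+1$, so
the $\prec$-greatest position is beyond $H+1$. By Lemma~\ref{lem:sums},
$|X_i|\ge m-s$ for all $i\le H+1$.

We may assume that $y_{i-1}y_i=\beta\gamma$ for at most half of the $H$
positions $2\le i\le H+1$. Let
\[
J=\{i\mid 2\le i\le\ell\text{ and }y_{i-1}y_i\ne\beta\gamma\}.
\]
Let $j_1$ be the $\prec$-greatest $i\in J$ with $y_i=\gamma$, which exists
because $\beta'\gamma$ occurs in $y$. Let $j_2$ be the $\prec$-greatest $i\in J$
with $y_i\ne\gamma$. At least $H/2=K+2$ positions of $J$ are at most $H+1$, so
we can choose $K$ of these, $i_1,\dots,i_K$, that differ from $j_1$ and $j_2$.
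The sets
\[
P_{\beta\gamma},\quad T_{j_1},\quad T_{j_2},\quad X_{i_1},\ \dots,\ X_{i_K}
\]
are pairwise disjoint, for the following reasons. The first is disjoint from all
the others by Lemma~\ref{lem:binders}. The sets $T_{j_1}$ and $T_{j_2}$ carry
different actions. For $i\in\{i_1,\dots,i_K\}$ and $j\in\{j_1,j_2\}$, either
$y_i\ne y_j$ or $i\prec j$, and in both cases $X_i\cap T_j=\emptyset$. Finally,
the sets $X_i$ are pairwise disjoint. Hence $A\ge(m-r)+2m+K(m-s)$.

Adding Claims 2 and 3 with weights $1-2/K$ and $2/K$ gives
\[
A+r\ \ge\ 3m+(1-2/K)(M-m)+2(m-s),
\]
and the proposition follows from \eqref{eq:size}.
\qed\end{proof}

\section{Bounds for Determinizing Monitors}\label{sec:bounds}

We first derive both upper bounds from Proposition~\ref{prp:five}. We then give
two families of monitors that attain them, each using two actions and one
verdict.

\subsection{Upper Bounds}

We keep the notation of Section~\ref{sec:width}. In this subsection, constants
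may also depend on $K$. Let $\lambda=k^H+H$ and $\kappa=k^{\lambda+k+1}$. The
following lemma says that a trace is predictable away from its forks.

\begin{lemma}\label{lem:next}
There is a function $\nxt:\Act^\lambda\to\Act$ with the following property. If
$z\in\Act^\lambda$, $\alpha\ne\nxt(z)$, and $u\in\Act^k$, then a suffix of
$z\alpha u$ is a fork.
\end{lemma}

\begin{proof}
The trace $z$ has $k^H+1$ occurrences of factors of length $H$, so two of these
factors are equal. Fix such a pair for each $z$, starting at positions $j<j+d$,
and let $\nxt(z)=z_{\lambda+1-d}$.

Let $w=z\alpha u$ with $\alpha\ne\nxt(z)$. Then $w_{\lambda+1}\ne
w_{\lambda+1-d}$ and $j+d+H\le\lambda+1$. So there is a least $i\ge j+d+H$ with
$w_i\ne w_{i-d}$, and $i\le\lambda+1$. The $H$ actions before position $i$ equal
the $H$ actions before position $i-d$. Hence the suffix of $w$ that starts at
position $i-d-H$ is a fork.
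\qed\end{proof}

A \emph{surprise} in a trace $w$ is a position $i$ with $\lambda<i\le|w|-k$ and
$w_i\ne\nxt(w_{i-\lambda}\cdots w_{i-1})$.

\begin{lemma}\label{lem:core}
The monitor $p$ has at most $\kappa2^M$ configurations. Moreover, there is a
family $\mathcal C$ of at most $\kappa2^m$ sets of nodes such that
$S(w_1\cdots w_{i+k})\in\mathcal C$ whenever $i$ is a surprise in $w$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:cut} to the last two actions of a trace shows that there
are at most $k^22^M+k+1\le\kappa2^M$ configurations. Let $\mathcal C$ consist of
all sets $S\cdot z\alpha u$, where $S$ is arbitrary and $z,\alpha,u$ are as in
Lemma~\ref{lem:next}. There are at most $\kappa$ such traces $z\alpha u$. Each
contains a fork, so it has width at most $m$, and by Lemma~\ref{lem:cut} it
contributes at most $2^m$ sets.
\qed\end{proof}

\begin{theorem}\label{thm:upperD}
Every non-conflicting monitor of size at most $n$ is equivalent to a
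deterministic monitor of size $2^{O(2^{n/5})}$.
\end{theorem}

\begin{proof}
Take $K=3$, and let $Z=\kappa2^M$ and $B=\kappa2^m\le Z$. By
Lemma~\ref{lem:core}, a loop-free trace has length less than $Z$ and has at most
$B$ surprises. Any trace is determined by its length, its first $\lambda$ and
last $k$ actions, the positions of its surprises, and the actions at those
positions. The number $\Pi$ of loop-free traces therefore satisfies
\[
\Pi\ \le\ Z\,k^{\lambda+k}\,k^B\sum_{j\le B}\binom Zj
\ \le\ Z\,k^{\lambda+k}\left(\frac{ekZ}{B}\right)^{B}.
\]
Thus $\log_2\Pi=O(n)+O\bigl(2^m(1+M-m)\bigr)$. Let $\delta=n-5m$.
Proposition~\ref{prp:five} gives $0\le M-m\le3\delta$, so
\[
2^m(1+M-m)\ \le\ 2^{n/5}\cdot2^{-\delta/5}(1+3\delta)\ =\ O(2^{n/5}).
\]
Lemma~\ref{lem:unfold} completes the proof.
\qed\end{proof}

A long periodic stretch is cheap in this count, since only its length has to be
recorded. A DFA, in contrast, may need a new state at each step of the stretch.
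This is the source of the additional factor in $N(n)$.

\begin{theorem}\label{thm:upperN}
$N(n)\le2^{n/5}\,e^{(4/5+o(1))\sqrt{(n/5)\ln n}}$.
\end{theorem}

\begin{proof}
Fix $K\ge3$. By Lemma~\ref{lem:config}, it suffices to count configurations.
Write an arbitrary trace as $w'w''$, where $w'$ ends $k$ positions after the
last surprise, and $w'=\epsilon$ if there is no surprise. Then
$S(w')\in\mathcal C\cup\{S(\epsilon)\}$.

Apart from the first $\lambda$ and the last $k$ actions, each action of $w''$ is
obtained by applying $\nxt$ to the preceding $\lambda$ actions. This rule
generates an eventually periodic sequence. Hence $w''=uz^ju'$ for some $j\ge0$,
where $|u|$, $|z|$, and $|u'|$ are bounded by a constant. Doubling $z$ if
necessary, we may assume $|z|\ge2$, so that $\wid(z)\le M$.

By Lemma~\ref{lem:cut}, $R_z=RR'$ through at most $M$ points, and
$R_z^{j+1}=R(R'R)^jR'$. By Schwarz's theorem applied to $R'R$, the relation
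$R_z$ has $O(g(M)+M^2)$ different powers. So there are $O(2^m(g(M)+M^2))$
configurations, and by Lemma~\ref{lem:core} there are also $O(2^M)$.

Let $\Delta=M-m$, $\theta=1-2/K$, and $F=\log_2(g(M)+M^2)$.
Proposition~\ref{prp:five} gives $m\le(n-\theta\Delta)/5$. The binary logarithm
of the number of configurations is therefore at most
\[
\frac n5-\frac{\theta\Delta}{5}+\min\{\Delta,F\}+O(1).
\]
If $\Delta>n^{2/3}$, this is less than $n/5$ for large $n$, because
$F=O(\sqrt{n\ln n})$. Otherwise $M\le n/5+n^{2/3}$, and Landau's estimate gives
$F\le(\log_2e+o(1))\sqrt{(n/5)\ln n}$. Furthermore,
\[
\min\{\Delta,F\}-\frac{\theta\Delta}{5}\ \le\ \Bigl(1-\frac\theta5\Bigr)F
\ =\ \Bigl(\frac45+\frac2{5K}\Bigr)F.
\]
Since $K$ can be arbitrarily large, the theorem follows.
\qed\end{proof}

\subsection{Lower Bound for Deterministic Monitors}

We recode the familiar automaton that tests the $m$-th symbol from the end of a
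word, so that each position costs one cell. Let $a$ and $b$ be two different
actions, and let $m\ge1$ now be arbitrary. Define
\begin{align*}
c_{m+1}&=b.b.\yes,\\
c_i&=\rec x_i.(b.x_i+a.c_{i+1})\qquad(1\le i\le m),\\
p_m&=\rec x.(a.x+b.x+b.c_1).
\end{align*}
Then $|p_m|=5m+11$. A trace over $\{a,b\}$ belongs to $L=L_\yes(p_m)$ exactly
when it has a factor in $b(b^*a)^mbb$.

\begin{theorem}\label{thm:lowerD}
Every deterministic monitor equivalent to $p_m$ has size at least
$2^{2^{m-1}-m}$.
\end{theorem}

\begin{proof}
Encode bit strings by the morphism with $\enc(0)=a$ and $\enc(1)=ba$. It is
injective, and no $\enc(\sigma)$ contains $bb$ or ends in $b$. Thus
$\enc(\sigma)bb\in L$ if and only if the $m$-th last $a$ of $\enc(\sigma)$
exists and directly follows a $b$. Equivalently, the $m$-th last bit of
$0^m\sigma$ is $1$. Applying this to $\sigma0^j$ for $0\le j<m$, we see that the
residual of $\enc(\sigma)$ determines the last $m$ bits of $0^m\sigma$.

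Let $\Sigma$ be the set of bit strings $\sigma$ of length $2^m-1$ such that the
$2^m$ factors of length $m$ in $0^m\sigma$ are all different. Reading each de
Bruijn sequence from its occurrence of $0^m$ shows that
$|\Sigma|\ge2^{2^{m-1}-m}$. We verify that
$G=\{\enc(\sigma)\mid\sigma\in\Sigma\}$ satisfies the hypotheses of
Lemma~\ref{lem:simple}.

No trace in $G$ lies in $L$, and the residual of each prefix contains $ba^mbb$.
A prefix of $\enc(\sigma)$ is either $\enc(\rho)$ for a prefix $\rho$ of
$\sigma$, or $\enc(\rho)b$ for a prefix $\rho1$ of $\sigma$. There are three
cases.
\begin{itemize}
\item Two prefixes of the first kind have different residuals, by the definition
of $\Sigma$.
\item If two prefixes of the second kind had the same residual, then so would
their extensions by $a$. These are different prefixes of the first kind.
\item The trace $a^mbb$ lies in the residual of every prefix of the second kind,
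and of no prefix of the first kind.
\end{itemize}
Lemma~\ref{lem:simple} now gives the bound.
\qed\end{proof}

Taking $m=\lfloor(n-11)/5\rfloor$ and using Theorem~\ref{thm:upperD}, we obtain
the main result.

\begin{theorem}\label{thm:main}
For every fixed set of at least two actions, $D(n)=2^{\Theta(2^{n/5})}$.
\end{theorem}

The lower bound is attained by monitors that arise from formulae. With $\no$ in
place of $\yes$, the monitor $p_m$ is what the synthesis of \cite{rv} produces
from the safety formula obtained by writing $[\alpha]$, $\wedge$, $\max$, and
$\texttt{ff}$ for prefixes, sums, binders, and the verdict.

\subsection{Lower Bound for Automata}

We now close the chain of cells into rings of prime lengths, and we replace a
few cells of each ring by plain prefixes. Each replacement saves four symbols.
Logarithmically many replacements cost little storage, because a fair share of
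all subsets of a ring have a gap of that length somewhere.

For a prime $\pi\ge7$, let $d_\pi=\lfloor\log_2\pi\rfloor$. The \emph{ring} of
$\pi$ is the following monitor $c^\pi_0$, with its own variables:
\[
c^\pi_i=
\begin{cases}
\rec x_i.(b.x_i+a.c^\pi_{i+1}) & \text{if }0\le i<\pi-d_\pi,\\
a.c^\pi_{i+1} & \text{if }\pi-d_\pi\le i<\pi-1,\\
a.x_0+b.b.\yes & \text{if }i=\pi-1.
\end{cases}
\]
For a nonempty finite set $Q$ of such primes, let
$p_Q=\rec x.\bigl(a.x+b.x+b.\sum_{\pi\in Q}c^\pi_0\bigr)$. Then
\[
|p_Q|=7+\sum_{\pi\in Q}f(\pi),\qquad\text{where }f(\pi)=5\pi-4d_\pi+6.
\]

\begin{lemma}\label{lem:rings}
Every DFA for $L_\yes(p_Q)$ has at least $\prod_{\pi\in Q}2^\pi/(8d_\pi)$
states.
\end{lemma}

\begin{proof}
For a trace $t$ over $\{a,b\}$, let
$B_\pi(t)=\{i\in\mathbb Z_\pi\mid c^\pi_i\in S(t)\}$. Then
$B_\pi(\epsilon)=\emptyset$ and
\[
B_\pi(ta)=B_\pi(t)+1,\qquad
B_\pi(tb)=\bigl(B_\pi(t)\cap[0,\pi-d_\pi)\bigr)\cup\{0\}.
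\]
If $t$ ends in $a$ and does not contain $bb$, then $tbb$ is accepted if and only
if $\pi-1\in B_\pi(t)$ for some $\pi\in Q$.

Call a subset of $\mathbb Z_\pi$ \emph{good} if it is nonempty and avoids some
$d_\pi$ cyclically consecutive residues. We count the good sets, and then show
that all tuples of good sets are reachable and distinguishable.

\emph{Counting.} Write $d=d_\pi$, and fix $\lfloor\pi/d\rfloor$ disjoint blocks
of $d$ consecutive residues. A uniformly random subset avoids each block,
independently, with probability $2^{-d}\ge1/\pi$. It therefore avoids at least
one with probability at least
\[
1-e^{-\lfloor\pi/d\rfloor/\pi}\ \ge\ 1-e^{-1/(2d)}\ \ge\ 1/(4d).
\]
So there are at least $2^\pi/(4d)-1\ge2^\pi/(8d)$ good sets.

\emph{Reachability.} Choose a good set for each $\pi\in Q$. It is a rotation of
a set $\{i_1,\dots,i_\ell\}$ with $\pi-d_\pi>i_1\ge\dots\ge i_\ell=0$. By
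allowing repetitions, we can use the same $\ell$ for all $\pi$. Consider
\[
t=ba^{n_1}ba^{n_2}\cdots ba^{n_\ell},
\qquad\text{with } n_j\equiv i_j-i_{j+1}\pmod\pi\text{ for }j<\ell.
\]
After the $j$-th $b$, the ring of $\pi$ holds $\{i_1-i_j,\dots,i_j-i_j\}$. This
set lies in $[0,\pi-d_\pi)$, so nothing is ever erased. We choose $n_\ell$
modulo $\pi$ to perform the final rotation. By the Chinese remainder theorem,
there are positive $n_1,\dots,n_\ell$ that serve all $\pi\in Q$ at once. The
trace $t$ ends in $a$ and does not contain $bb$.

\emph{Distinguishability.} Let $t$ and $t'$ be such traces for two different
tuples. Without loss of generality, there are a prime $\pi_0\in Q$ and a residue
$i_{\pi_0}\in B_{\pi_0}(t)\setminus B_{\pi_0}(t')$. For every other $\pi\in Q$,
choose $i_\pi\notin B_\pi(t')$. Take $j\ge0$ with $i_\pi+j\equiv-1\pmod\pi$ for
all $\pi\in Q$. Then $ta^jbb$ is accepted and $t'a^jbb$ is not.
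\qed\end{proof}

\begin{theorem}\label{thm:N}
For every fixed set of at least two actions,
\[
N(n)=2^{n/5}\,e^{(4/5+o(1))\sqrt{(n/5)\ln n}}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upperN}, only the lower bound remains. Let $n$ be large, and
let $\xi$ be the least prime such that $7+\sum_{7\le\pi\le\xi}f(\pi)$ exceeds
$n$. The excess $E$ satisfies $0<E\le f(\xi)$. Let $Q$ consist of the primes in
$[7,\xi]$, except for the least one with $f(\pi)\ge E$. Then $|p_Q|\le n$. The
gaps between primes up to $\xi$ are $o(\xi)$, so $|p_Q|=n-o(\xi)$.

By the prime number theorem, $\sum_{\pi\le\xi}\pi\sim\xi^2/(2\ln\xi)$, and hence
$\xi\sim\sqrt{(n/5)\ln n}$. It also gives $|Q|=O(\xi/\ln\xi)$ and
$\sum_{\pi\in Q}d_\pi=(\log_2e+o(1))\xi$. From the formula for $|p_Q|$,
\[
\sum_{\pi\in Q}\pi\ =\ \frac n5+\frac45\sum_{\pi\in Q}d_\pi-o(\xi)
\ =\ \frac n5+\Bigl(\frac45\log_2e+o(1)\Bigr)\xi.
\]
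Finally, $\sum_{\pi\in Q}\log_2(8d_\pi)=O(\xi\ln\ln\xi/\ln\xi)=o(\xi)$, and
Lemma~\ref{lem:rings} yields the bound.
\qed\end{proof}

The same rings apply to regular expressions. Martynova and Okhotin \cite{mo}
proved that an expression with $n$ occurrences of letters has a DFA with at most
$2^{n/2}e^{(1/2+o(1))\sqrt{(n/2)\ln n}}$ states. Their lower bound is
$2^{n/2+(\sqrt2+o(1))\sqrt{n/\ln n}}$. The upper bound turns out to be the right
one.

\begin{corollary}\label{cor:regex}
There are regular expressions over $\{a,b\}$ with at most $n$ occurrences of
letters for which every DFA has at least
$2^{n/2}e^{(1/2-o(1))\sqrt{(n/2)\ln n}}$ states.
\end{corollary}

\begin{proof}
The expression
$(a+b)^*\,b\sum_{\pi\in Q}\bigl((b^*a)^{\pi-d_\pi}a^{d_\pi}\bigr)^*$ has
$3+\sum_{\pi\in Q}(2\pi-d_\pi)$ occurrences of letters. It matches a word $t$
that ends in $a$ if and only if $0\in B_\pi(t)$ for some $\pi\in Q$. The proof
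of Lemma~\ref{lem:rings} therefore applies, with $a^{j+1}$ as the distinguishing
suffix. Choose $Q$ as in Theorem~\ref{thm:N}, using this count of letters in
place of $|p_Q|$. Then $\xi\sim\sqrt{(n/2)\ln n}$ and
$\sum_{\pi\in Q}\pi=n/2+(\frac12\log_2e+o(1))\xi$.
\qed\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have found the cost of determinizing a monitor up to a constant factor in the
exponent, for monitors with one verdict or with two. The upper bound needs no
new algorithm. It is achieved by building the reachable part of the subset
automaton and unfolding it, as in \cite{det}, so that procedure is optimal in
the worst case, up to the same constant factor.

\paragraph{Summary of Bounds:}
Table~\ref{tab:bounds} compares the results with the earlier ones.
\begin{itemize}
\item Theorem~\ref{thm:main} gives the cost $2^{\Theta(2^{n/5})}$ of turning a
monitor into a deterministic monitor.
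\item Theorem~\ref{thm:N} gives the cost of turning a monitor into a DFA,
including the constant in the second-order term of the exponent.
\item Over $\{a,b\}$, the language of $p_m$ has a nondeterministic automaton
(NFA) with $m+4$ states. So by Theorem~\ref{thm:lowerD}, turning an $n$-state
NFA for an extension-closed language into a deterministic monitor can cost
$2^{\Omega(2^n)}$. This matches the upper bound $2^{O(2^n)}$ of \cite{det},
where the lower bound proved is $2^{2^{\Omega(n)}}$.
\item Corollary~\ref{cor:regex} shows that the upper bound of \cite{mo} for
regular expressions has the optimal second-order term.
\end{itemize}

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
conversion & earlier lower & earlier upper & this paper\\ \hline
monitor to det.\ monitor & $2^{2^{\Omega(\sqrt{n\log n})}}$ &
$2^{2^{n/2+o(n)}}$ & $2^{\Theta(2^{n/5})}$\\ \hline
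monitor to DFA & $2^{\Omega(\sqrt{n\log n})}$ & $2^{n/2+o(n)}$ &
$2^{n/5+\Theta(\sqrt{n\log n})}$\\ \hline
NFA to det.\ monitor & $2^{2^{\Omega(n)}}$ & $2^{O(2^n)}$ &
$2^{\Theta(2^n)}$\\ \hline
\end{tabular}
\medskip
\caption{Worst-case costs. The earlier bounds are from \cite{det}, except for
the two with $n/2$, which follow by applying \cite{mo} to the NFA whose states
are the action nodes of the monitor.}
\label{tab:bounds}
\end{table}

\paragraph{Open Questions:}
We have not optimized the constants hidden in Theorem~\ref{thm:main}, and the
one that our proof gives for the upper bound is very large. We also leave open
the cost of turning an NFA into a \emph{nondeterministic} monitor, which
\cite{det} places between $2^{\Omega(n)}$ and $2^{O(n\log n)}$.

\end{document}
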